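\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{kleeproblem}{Klee's problem}
\newtheorem*{mmo}{Theorem of Makai, Martini and \'Odor}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathcal{H}^{d-2}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\MC}{\mathbf{MC}}
\newcommand{\SC}{\mathbf{SC}}
\newcommand{\NC}{\mathbf{NC}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\relbd}{relbd}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diam}{diam}
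\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Retrieving Most Convex Bodies from\\ Restricted Inner Section Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inner section function $m_K$ of a convex body $K\subseteq\E^d$ records, for each direction, the largest volume of a hyperplane section of $K$ orthogonal to that direction. Klee asked whether, for $d\ge3$, it determines $K$ up to translations and reflections in a point. Counterexamples are known in all these dimensions, and even the ball is not determined.

We prove that the answer is nevertheless positive for most convex bodies, in the Baire category sense, in every dimension $d\ge3$ and with no restriction on the competing convex body. The same conclusion follows for an older question of Bonnesen. The result is local: for most $K$, the values of $m_K$ on a connected open set of directions determine the corresponding maximal sections and their relative positions. In particular, the values in any neighbourhood of half a great circle determine $K$.

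\medskip
\noindent\emph{Mathematics Subject Classification:} 52A20, 52A38, 54E52.

\smallskip
\noindent\emph{Key words and phrases:} Baire category, convex body, cross-section body, geometric tomography, inner section function, maximal section.
\end{abstract}

\section{Introduction}

The \emph{inner section function} of a convex body $K$ in $\E^d$ is defined by
\[
 m_K(\xi)=\max_{t\in\mathbb R}V_{d-1}\bigl(K\cap(\xi^\perp+t\xi)\bigr),\qquad \xi\in\Sph^{d-1},
\]
where $V_{d-1}$ is $(d-1)$-dimensional volume. A section attaining the maximum is a \emph{maximal section with normal $\xi$}. Translates and reflections of $K$ have the same inner section function as $K$. (All reflections in this paper are reflections in a point.) In 1969 Klee \cite{Klee} posed the following problem, which is also recorded in \cite[p.~24]{CFG} and \cite[Problem~8.8(i)]{Gardner}.

\begin{kleeproblem}
Is a convex body in $\E^d$, $d\ge3$, determined by its inner section function, up to translations and reflections?
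\end{kleeproblem}

The plane is excluded because there $K$ and $\frac12(K+(-K))$ always have the same inner section function. Already in the 1920s Bonnesen had asked whether a convex body in $\E^3$ is determined by $m_K$ together with its \emph{brightness function}, which gives the volumes of its projections onto hyperplanes; see \cite[p.~51]{BF}. The function $m_K$ is the radial function of the \emph{cross-section body} of $K$. Under the name of \emph{HA-measurements} it also occurs in the study of Fermi surfaces of metals; see \cite[Section~8.3 and Note~8.12]{Gardner}.

If both competing bodies are centrally symmetric, uniqueness follows from Funk's section theorem \cite[Corollary~7.2.7]{Gardner}. Without symmetry it can fail. Gardner, Ryabogin, Yaskin and Zvavitch \cite{GRYZ} found, for every $d\ge3$, a symmetric and a non-symmetric smooth convex body with equal inner section functions. Nazarov, Ryabogin and Zvavitch constructed non-spherical bodies with constant inner section function \cite{NRZ2}, and counterexamples to the analogue of Bonnesen's question in even dimensions $d\ge4$ \cite{NRZ1}.

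These examples are bodies of revolution, and they leave open whether non-uniqueness is the rule or the exception. One might expect it to be the rule, since $m_K$ is a single even function on the sphere. Neither the width function nor the brightness function determines any non-symmetric body. Goodey, Schneider and Weil \cite{GSW} showed that these two functions together determine most convex bodies when $d\ge3$. Here \emph{most} means all outside a meager set with respect to the Hausdorff metric. We know of no earlier result of this kind for the questions of Klee and Bonnesen.

The purpose of this paper is to show that the inner section function alone determines most convex bodies, and that a small part of it suffices. For convex bodies $K,H$ and an open set $X\subseteq\Sph^{d-1}$ we consider the following two conditions.

\begin{description}
\item[$\MC(X)$] The functions $m_K$ and $m_H$ agree on $X$.
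\item[$\SC(X)$] There is a translate or a reflection $H'$ of $H$ such that, for each $\xi\in X$, both $K$ and $H'$ have exactly one maximal section with normal $\xi$, and these two sections are the same set.
\end{description}

\begin{theorem}\label{main}
Let $d\ge3$. Most convex bodies $K$ in $\E^d$ have the following properties, for every convex body $H$ in $\E^d$ and every connected open set $X\subseteq\Sph^{d-1}$.
\begin{enumerate}[I.]
\item If $m_K=m_H$, then $H$ is a translate or a reflection of $K$.
\item $\MC(X)$ implies $\SC(X)$.
\item If $X$ contains two antipodal points, then $\MC(X)$ implies that $H$ is a translate or a reflection of $K$.
\end{enumerate}
\end{theorem}

The set $X$ in Part~III can have arbitrarily small measure, but it cannot be replaced by an arbitrary open set (see Remark~\ref{sharp}). By the results quoted above, Part~I extends neither to $d=2$ nor to all convex bodies. Since most convex bodies are not centrally symmetric, Part~I has the following consequences.

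\begin{corollary}
Let $d\ge3$.
\begin{enumerate}[I.]
\item Bonnesen's question has a positive answer for most convex bodies in $\E^d$.
\item For most convex bodies $K$ in $\E^d$, no centrally symmetric convex body has the same cross-section body as $K$.
\end{enumerate}
\end{corollary}

Our plan is modelled on the work of Averkov and Bianchi \cite{AB} on restricted covariograms, which builds on that of Bianchi, Segala and Vol\v{c}i\v{c} \cite{BSV}. In \cite{AB} the restricted data describe the boundary at two antipodal points, without telling which point is which. For bodies without local symmetries a continuation argument removes this ambiguity. The undetermined bodies are then covered by countably many closed sets with empty interior. In our setting the antipodal ambiguity takes the following form, where $F_K(u)$ denotes the face of $K$ with outer normal $u$.

\begin{description}
\item[$\NC(X)$] If $\xi\in X$, $u\in\Sph^{d-1}$, and $F_K(u)$ meets a maximal section of $K$ with normal $\xi$, then $F_H(u)\cup F_H(-u)$ meets a maximal section of $H$ with normal $\xi$.
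\end{description}

The main new step is to extract this information from volumes. We do not obtain it from $m_K$ itself, but from the inner section functions of small perturbations of $K$. We call a convex body \emph{analytic} if its boundary is a real-analytic hypersurface with positive principal curvatures.

\begin{theorem}\label{normals}
Let $d\ge3$, let $K\subseteq\E^d$ be an analytic convex body, let $X\subseteq\Sph^{d-1}$ be open and non-empty, and let $D>0$. Then there are convex bodies $K_j\to K$ with the following property. Suppose that, for all large $j$, $H_j$ is a convex body of diameter at most $D$ such that $K_j$ and $H_j$ satisfy $\MC(X)$. If a subsequence of $(H_j)$ converges to a convex body $H$, then $K$ and $H$ satisfy $\MC(X)$ and $\NC(X)$.
\end{theorem}

The role of the local symmetries of \cite{AB} is played by symmetric maximal sections. We call a convex body \emph{sectionally non-symmetric} if none of its maximal sections is centrally symmetric.

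\begin{theorem}\label{rigid}
Let $d\ge3$ and let $K$ and $H$ be convex bodies in $\E^d$, with $K$ analytic and sectionally non-symmetric. If $X\subseteq\Sph^{d-1}$ is open and connected, then $\MC(X)$ and $\NC(X)$ together imply $\SC(X)$.
\end{theorem}

Our proof of Theorem~\ref{main} exhibits no particular body that is determined. We do not know whether every convex polytope is determined when $d\ge3$.

Section~2 collects background material. Theorems~\ref{normals} and \ref{rigid} are proved in Sections~3 and 4, which can be read in either order. Section~5 combines them to prove Theorem~\ref{main}.

\section{Background from convex geometry}

From now on $d\ge3$. We write $o$, $\Ball^d$ and $\Sph^{d-1}$ for the origin, the unit ball and the unit sphere of $\E^d$, and $\mathcal H^k$ for $k$-dimensional Hausdorff measure. The symbols $\bd$, $\interior$, $\relbd$, $\relint$, $\lin$ and $\aff$ denote boundary, interior, their relative versions, linear hull and affine hull. Unexplained facts on convex bodies can be found in \cite{Schneider}.

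A \emph{convex body} is a compact convex set with interior points. With the Hausdorff metric $\delta$, the convex bodies in $\E^d$ form a Baire space. The support function of $K$ is $h_K$. A \emph{facet} is a face of codimension one, and a boundary point is \emph{regular} if it has only one outer unit normal. Analytic bodies are dense, since the support function of a smooth body of positive curvature can be approximated in $C^2(\Sph^{d-1})$ by polynomials.

By the Brunn--Minkowski inequality, the function
\begin{equation}\label{brunn}
 t\mapsto V_{d-1}\bigl(K\cap(\xi^\perp+t\xi)\bigr)^{1/(d-1)}
\end{equation}
is concave on its support. By the equality case, if it is a positive constant on an interval, then the corresponding part of $K$ is a (possibly oblique) cylinder.

If $K$ has only one maximal section with normal $\xi$, we denote it by $K_\xi$ and write its affine hull as $\{x:\sprod{x}{\xi}=t_K(\xi)\}$. The function $t_K$ is odd. We extend $t_K$ and $m_K$ to non-unit vectors by positive homogeneity of degrees $1$ and $-1$, respectively. We shall use the following result from \cite{MMO}.

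\begin{mmo}
If every hyperplane through an interior point $a$ of a convex body $K$ meets $K$ in a maximal section, then $K$ is symmetric about $a$.
\end{mmo}

\begin{lemma}\label{limits}
Let convex bodies $K_j$ converge to a convex body $K$, let $\xi_j\to\xi$ in $\Sph^{d-1}$, and let $S_j$ be a maximal section of $K_j$ with normal $\xi_j$. Then $m_{K_j}(\xi_j)\to m_K(\xi)$, and every limit of a subsequence of $(S_j)$ is a maximal section of $K$ with normal $\xi$.
\end{lemma}

\begin{proof}
After applying rotations that tend to the identity, we may assume $\xi_j=\xi$. We may also assume $o\in\interior K$. Then $(1-\eps_j)K\subseteq K_j\subseteq(1+\eps_j)K$ with $\eps_j\to0$, which gives the first assertion. A limit of the $S_j$ is a compact convex set of $(d-1)$-volume $m_K(\xi)$ contained in a section of $K$ with normal $\xi$. Hence it is the whole section.
\end{proof}

In particular, $K_\xi$ and $t_K(\xi)$ are continuous in $\xi$ on the set where they are defined.

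Let $K$ be analytic and put $z_K=\nabla h_K$. Then $z_K$ maps $\Sph^{d-1}$ diffeomorphically onto $\bd K$, and $F_K(u)=\{z_K(u)\}$. By strict convexity $K_\xi$ is defined for every $\xi$ and meets $\interior K$. We put
\begin{gather*}
 g(\xi,u)=\sprod{z_K(u)}{\xi}-t_K(\xi),\\
 Z=\{(\xi,u)\in\Sph^{d-1}\times\Sph^{d-1}:g(\xi,u)=0\},\qquad U_\xi=\{u:(\xi,u)\in Z\}.
\end{gather*}
Thus $U_\xi$ is the set of outer unit normals of $K$ along $\relbd K_\xi$. It is homeomorphic to $\Sph^{d-2}$ and does not contain $\pm\xi$.

\begin{lemma}\label{analytic}
Let $K$ be an analytic convex body.
\begin{enumerate}[I.]
\item The functions $t_K$ and $m_K$ are real-analytic on $\E^d\setminus\{o\}$.
\item Let $Z^*=\{(\xi,u)\in Z:\sprod{z_K(u)-\nabla t_K(\xi)}{u}\ne0\}$. For each $\xi$, the set $Z^*$ contains a dense subset of $\{\xi\}\times U_\xi$. The map $(\xi,u)\mapsto\xi$ is open on $Z$, and the map $(\xi,u)\mapsto u$ is open on $Z^*$.
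\end{enumerate}
\end{lemma}

\begin{proof}
\emph{I.} Polar coordinates and the implicit function theorem show that the volume of a section meeting $\interior K$ depends analytically on its hyperplane. Since the curvatures are positive, there is $c>0$ such that $\frac12(x+y)+c|x-y|^2\Ball^d\subseteq K$ for all $x,y\in K$. Together with the Brunn--Minkowski inequality this shows that \eqref{brunn} has strictly negative second derivative inside its support. So the implicit function theorem applies to its critical point.

\emph{II.} By Euler's identity, $q=\nabla t_K(\xi)$ lies in $\aff K_\xi$. Suppose that $\sprod{z_K(u)-q}{u}=0$ on a non-empty open part of $U_\xi$. Then the support function of $K_\xi-q$ vanishes on an open subset of $\xi^\perp$, and so does its gradient. Hence $z_K(u)=q$ on that part, which is impossible. The last two assertions hold because $\nabla_ug=\nabla^2h_K(u)\xi$ does not vanish on $Z$, and $\nabla_\xi g=z_K(u)-\nabla t_K(\xi)$ does not vanish on $Z^*$.
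\end{proof}

\section{Relationship between $\NC$ and inner section data}

We first describe how singular boundary points in a maximal section affect the inner section function. For an arbitrary convex body $K$, a unit vector $\xi$ and $\eta\in\xi^\perp$, put
\[
 \kappa_K(\xi,\eta)=\limsup_{s\to0^+}\frac{2m_K(\xi)-m_K(\xi+s\eta)-m_K(\xi-s\eta)}{s}.
\]
This number depends only on the values of $m_K$ near $\xi$.

Let $S$ be a section of $K$ with normal $\xi$ that meets $\interior K$. At $\hd$-almost every $y\in\relbd S$, the set $S$ has a unique outer unit normal $\nu_S(y)\in\xi^\perp$. The normal cone of $K$ at such a point is spanned by the vectors $\nu_S(y)-f\xi$, where $f$ ranges over an interval $[f_1(y),f_2(y)]$. If $p\in S$ and $p+\eps\Ball^d\subseteq K$, then $\sprod{\nu_S(y)-f\xi}{y-p}\ge\eps|f|$. Hence
\begin{equation}\label{fbound}
 |f_1|,\ |f_2|\le\eps^{-1}\diam K.
\end{equation}
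We associate with $S$ the measure $\gamma=(f_2-f_1)\hd$ on $\relbd S$ and the quantities
\[
 \alpha=-\int f_1\dd\hd,\qquad \beta=\int f_2\dd\hd,\qquad
 \omega(\eta)=\min_{c\in\mathbb R}\int|c+\sprod{\eta}{y}|\dd\gamma(y).
\]
The measure $\gamma$ vanishes on the regular points of $K$, and its total mass is $|\gamma|=\alpha+\beta$.

\begin{lemma}\label{kink}
The right and left derivatives of $t\mapsto V_{d-1}(K\cap(\xi^\perp+t\xi))$ at the level of $S$ are $-\alpha$ and $\beta$. Thus $S$ is maximal if and only if $\alpha,\beta\ge0$. In that case the following hold for every $\eta\in\xi^\perp$.
\begin{enumerate}[I.]
\item $\kappa_K(\xi,\eta)\le\omega(\eta)$.
\item If $\alpha\beta=0$, then $\kappa_K(\xi,\eta)\le0$.
\item If $\alpha\beta>0$, then $\kappa_K(\xi,\eta)\ge\dfrac{2\min\{\alpha,\beta\}}{\alpha+\beta}\,\omega(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assume $o\in S\cap\interior K$. For an affine function $\phi$ on $\xi^\perp$, let $\mathcal V(\phi)$ be the $(d-1)$-volume of $S(\phi)=\{y\in\xi^\perp:y+\phi(y)\xi\in K\}$. Writing $\phi_{c,\eta}(y)=c+\sprod{\eta}{y}$, we have
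\begin{equation}\label{graph}
 m_K(\xi-s\eta)=\max_{c\in\mathbb R}\mathcal V(s\phi_{c,\eta})\qquad(s>0).
\end{equation}
For a unit vector $\theta\in\xi^\perp$ and small $|t|$, let $\rho(\theta,t)=\max\{r:r\theta+t\xi\in K\}$. This function is concave in $t$ and Lipschitz in $t$, uniformly in $\theta$. Its one-sided derivatives at $t=0$ are
\begin{equation}\label{onesided}
 \partial_t^+\rho=\min_\nu\frac{-\sprod{\nu}{\xi}}{\sprod{\nu}{\theta}},\qquad
 \partial_t^-\rho=\max_\nu\frac{-\sprod{\nu}{\xi}}{\sprod{\nu}{\theta}},
\end{equation}
where $\nu$ ranges over the outer unit normals of $K$ at $y=\rho(\theta,0)\theta$. The radial function $r_s$ of $S(s\phi)$ satisfies
\[
 r_s(\theta)=\rho\bigl(\theta,s\phi(r_s(\theta)\theta)\bigr)=\rho\bigl(\theta,s\phi(y)\bigr)+O(s^2).
\]
On $\relbd S$ we have $\rho^{d-2}\dd\theta=\sprod{\nu_S}{\theta}\dd\hd$. So polar coordinates and dominated convergence give
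\begin{equation}\label{Lambda}
 \Lambda(\phi):=\lim_{s\to0^+}\frac{\mathcal V(s\phi)-\mathcal V(0)}{s}=\int(f_1\phi^+-f_2\phi^-)\dd\hd,
\end{equation}
where $\phi^\pm=\max\{\pm\phi,0\}$. Taking $\phi=\pm1$ and using the concavity of \eqref{brunn}, we obtain the first two assertions.

Let $\alpha,\beta\ge0$. Put $\vartheta=\alpha/(\alpha+\beta)$, with $\vartheta=0$ if $\alpha=0$, and put $f=f_1+\vartheta(f_2-f_1)$. Then $\int f\dd\hd=0$, and \eqref{Lambda} becomes
\begin{equation}\label{Lambda2}
 \Lambda(\phi_{c,\eta})=\int f(y)\sprod{\eta}{y}\dd\hd(y)-\int\bigl(\vartheta\phi_{c,\eta}^++(1-\vartheta)\phi_{c,\eta}^-\bigr)\dd\gamma.
\end{equation}
By \eqref{graph}, $\kappa_K(\xi,\eta)\le-\Lambda(\phi_{c,\eta})-\Lambda(\phi_{c',-\eta})$ for all $c,c'$. The choice $c'=-c$ gives Part~I. For Part~II we take $c=c'$ large and positive if $\vartheta=0$, and large and negative if $\vartheta=1$.

If $\alpha\beta>0$, then $\Lambda(\phi_{c,\eta})\to-\infty$ as $|c|\to\infty$. The function
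\[
 c\mapsto s^{-1}\bigl(\mathcal V(s\phi_{c,\eta})^{1/(d-1)}-\mathcal V(0)^{1/(d-1)}\bigr)
\]
is concave on the interval where $\mathcal V(s\phi_{c,\eta})>0$. As $s\to0^+$ it converges pointwise to a positive multiple of $\Lambda(\phi_{c,\eta})$. By concavity the convergence is locally uniform and the maximizers stay bounded, so the maxima converge. Therefore
\[
 \kappa_K(\xi,\eta)=-\max_c\Lambda(\phi_{c,\eta})-\max_c\Lambda(\phi_{c,-\eta}).
\]
By \eqref{Lambda2} this is at least $2\min\{\vartheta,1-\vartheta\}\,\omega(\eta)$.
\end{proof}

In the next lemma we cut into an analytic body a fan of many $(d-2)$-dimensional faces with slowly turning directions. By Lemma~\ref{kink}, a competing body must have faces with the same directions. Many of these are large, so two of them come very close to each other, and this fixes their normals up to sign. The last step is in the spirit of the work of Ewald, Larman and Rogers \cite{ELR} on the directions of segments and balls in a convex surface.

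\begin{lemma}\label{fan}
Let $K$ be analytic, let $X\subseteq\Sph^{d-1}$ be open, and let $D,\eps>0$. Let $(\xi_k,u_k)$, $k=1,\dots,n$, be points of $Z^*$ with $\xi_k\in X$ and
\begin{equation}\label{separate}
 g(\xi_k,u_l)\ne0\qquad\text{for }k\ne l.
\end{equation}
Then there is a convex body $K'$ with $\delta(K,K')<\eps$ and the following property. Let $H$ be a convex body with $\diam H\le D$ and $m_H=m_{K'}$ on $X$. For each $k$, the body $H$ has a maximal section $S$, with normal within distance $\eps$ of $\xi_k$, such that
\begin{enumerate}[(a)]
\item no point $p\in S$ satisfies $p+\eps\Ball^d\subseteq H$, or
\item $S$ meets $F_H(\nu)$ for a unit vector $\nu$ with $\dist(\nu,\{u_k,-u_k\})<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Construction of $K'$.} We make the same construction for each $k$ and omit the index $k$. Let $x=z_K(u)$, and choose $v,w$ such that $u,v,w$ are orthonormal and $\xi\in\lin\{u,v\}$. Since $(\xi,u)\in Z^*$, the function $g(\cdot,u)$ changes sign at $\xi$ along the unit circle of $\lin\{u,v\}$. We fix a closed arc $I\subseteq X$ of this circle, containing $\xi$ and of length less than $\eps/2$, at whose endpoints $g(\cdot,u)$ has opposite signs. By \eqref{separate} we can take $I$ so short that every hyperplane through $x$ with normal in $I$ meets $\interior K$ and contains none of the other points $z_K(u_l)$. In particular, $\pm u\notin I$.

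Let $r,\tau\in(0,1)$, let $N$ be a positive integer, and let $R=1+\diam K$. Put
\[
 b(s)=u+sv+s^2w,\qquad \Phi(y,s)=\sprod{y-x}{b(s)}-Rs^2+r,\qquad s_i=\frac{i\tau}{N}.
\]
We define $K'$ as the set of all $y\in K$ with $\Phi(y,s_i)\le0$ for $i=0,\dots,N$ and for all $k$. For $i=1,\dots,N$ put
\[
 G_i=\{y\in K:\Phi(y,s_{i-1})=\Phi(y,s_i)=0\},\qquad W_i=\{b(s_{i-1}),b(s_i)\}^\perp .
\]
The two equations defining $G_i$ are equivalent to
\[
 \Phi(y,s_i)=0,\qquad \sprod{y-x}{v+(s_{i-1}+s_i)w}=R(s_{i-1}+s_i).
\]
As $\tau\to0$, the flat they define tends to $x-ru+\{u,v\}^\perp$, uniformly in $i$ and $N$. Note that $x-ru\in\interior K$ for small $r$. Let $I_i$ be the arc obtained by projecting $I$ onto $W_i^\perp$ and normalizing. For $\zeta\in I_i$, let $P_i(\zeta)$ be the hyperplane through $G_i$ with normal $\zeta$.

We choose first $r$ and then $\tau<\eps/12$ so small that the following hold for all $i$ and $N$.
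\begin{enumerate}[(i)]
\item $K'$ is a convex body and $\delta(K,K')<\eps$. The caps $\{y\in K:\sprod{y-x}{u}\ge-2r\}$ belonging to different $k$ are disjoint. If $y\in K$ lies outside the cap, then $\Phi(y,s)<0$ for all $s\in[0,\tau]$.
\item $G_i\cap\interior K$ contains a $(d-2)$-ball whose radius does not depend on $i$ or $N$.
\item Each $\zeta\in I_i$ lies in $X$, within distance $\eps$ of $\xi$, and at distance more than $6\tau$ from $\pm u$. The hyperplane $P_i(\zeta)$ meets $\interior K'$ and misses the caps belonging to the other values of $k$.
\item For one endpoint $\zeta$ of $I_i$, the hyperplane $P_i(\zeta)$ lies strictly above all maximal sections of $K'$ with normal $\zeta$, heights being measured along $\zeta$. For the other endpoint it lies strictly below them.
\end{enumerate}
Property~(iv) follows from Lemma~\ref{limits} and the choice of $I$. The integer $N$ will be chosen last. Below, $c_1,c_2,\dots$ are positive constants independent of $i$, $N$ and $H$.

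\smallskip
\emph{Step 2. The directions of the faces $G_i$.} The vector $e_i=s_{i-1}s_iu-(s_{i-1}+s_i)v+w$ belongs to $W_i$, and
\[
 e_j-e_i=(s_j-s_i)\bigl((s_j+s_{i-1})u-2v\bigr).
\]
Let $\nu\in W_i^\perp$ be a unit vector and let $j\ne i$. Then $\nu\in\lin\{u,v,w\}$ and $\sprod{\nu}{e_i}=0$. It follows that $|\sprod{\nu}{w}|\le3\tau$ and $|\sprod{\nu}{v}|\le\tau+\frac{N}{2\tau}|\sprod{\nu}{e_j}|$. Consequently,
\begin{equation}\label{direction}
 \dist(\nu,\{u,-u\})\le6\tau+\frac N\tau\,|\sprod{\nu}{e_j}|.
\end{equation}
By (iii) and \eqref{direction}, no $\zeta\in I_i$ is orthogonal to $W_j$. In particular, the subspaces $W_i$ are distinct.

\smallskip
\emph{Step 3. Singularities of $m_{K'}$.} For $y\in K$ the function $\Phi(y,\cdot)$ is strictly concave. Hence $G_i\subseteq\bd K'$, and the normal cone of $K'$ along $\relint G_i$ is spanned by $b(s_{i-1})$ and $b(s_i)$. For the same reason, every non-regular boundary point of $K'$ in our cap lies in some $G_j$ or in one of the sets $\{y\in\bd K:\Phi(y,s_j)=0\}$. For $\zeta\in I_i$, the hyperplane $P_i(\zeta)$ meets each of these sets, apart from $G_i$, in an $\hd$-null set. This follows from Step~2, from (iii), and from the strict convexity of $K$.

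Consider the section $K'\cap P_i(\zeta)$. Almost every point of its relative boundary is either regular for $K'$ or in $\relint G_i$. So its measure $\gamma$ is concentrated on $G_i$. The density $f_2-f_1$ is constant there. It is at least $\arctan f_2-\arctan f_1$, which is the angle between $b(s_{i-1})$ and $b(s_i)$, and so it is at least $c_1/N$.

The numbers $\alpha$ and $\beta$ of this section depend continuously on $\zeta\in I_i$. To see this, write them as $-\int\rho^{d-2}\partial_t^+\rho\dd\theta$ and $\int\rho^{d-2}\partial_t^-\rho\dd\theta$. Near a given $\zeta$, rotate the polar coordinate system about $\aff G_i$ together with the hyperplane. A ray ending in $\relint G_i$ keeps its endpoint. For a ray ending at a regular point, the normals at the moving endpoint converge to the normal at that point. Thus, by \eqref{onesided}, the integrands are continuous at the given $\zeta$ for almost every $\theta$, and dominated convergence applies.

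By (iv), $\alpha-\beta$ has opposite signs at the endpoints of $I_i$, while $\alpha+\beta=|\gamma|>0$ throughout. Hence $I_i$ has a non-degenerate subarc $J_i$ on which $\alpha,\beta\ge(\alpha+\beta)/3$. For $\zeta\in J_i$ the section is maximal, and Lemma~\ref{kink} together with (ii) gives
\begin{align}
 \kappa_{K'}(\zeta,\eta)&\ge c_2/N&&\text{for unit vectors }\eta\in W_i,\label{along}\\
 \kappa_{K'}(\zeta,\eta)&\le0&&\text{for }\eta\in\zeta^\perp\cap W_i^\perp.\label{across}
\end{align}

\smallskip
\emph{Step 4. Faces of $H$.} Let $H$ be as in the statement. It has at most countably many facets, so we can choose $\zeta_i\in J_i$ orthogonal to none of them. Let $S_i$ be a maximal section of $H$ with normal $\zeta_i$. It meets $\interior H$, and we denote the associated quantities by $\alpha_i,\beta_i,\gamma_i,\omega_i$. We may assume that no $S_i$ satisfies (a).

Since $\zeta_i\in X$, inequalities \eqref{along} and \eqref{across} hold for $\kappa_H(\zeta_i,\cdot)$. By \eqref{along} and Lemma~\ref{kink} (Part~II), $\alpha_i\beta_i>0$. By \eqref{across} and Part~III of that lemma, $\omega_i$ vanishes on $\zeta_i^\perp\cap W_i^\perp$. So the non-zero measure $\gamma_i$ is concentrated on a translate of $W_i$. Since $\gamma_i$ is absolutely continuous with respect to $\hd$ on $\relbd S_i$, this translate meets $S_i$ in a facet $G_i'$ of $S_i$.

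The normal cone of $H$ is constant along $\relint G_i'$. It is a two-dimensional cone $C_i\subseteq W_i^\perp$, with angle $\psi_i$, say. By \eqref{fbound},
\[
 |\gamma_i|\le(1+D^2/\eps^2)\,\psi_i\,\hd(G_i').
\]
The cones $C_i$ span distinct planes, so the sets $\relint G_i'$ are disjoint. By uniqueness of nearest points in $H$, the sets $\relint G_i'+(C_i\cap\Ball^d)$ are disjoint as well. They lie in $H+\Ball^d$ and have volumes $\frac12\psi_i\hd(G_i')$. Therefore $\sum_i|\gamma_i|\le c_3$, and the set $\mathcal I$ of indices with $|\gamma_i|\le2c_3/N$ has at least $N/2$ elements.

For a unit vector $\eta\in W_i$, inequality \eqref{along} and Lemma~\ref{kink} (Part~I) give $\omega_i(\eta)\ge c_2/N$. On the other hand, $\omega_i(\eta)$ is at most $|\gamma_i|$ times the width of $G_i'$ in direction $\eta$. So for $i\in\mathcal I$ all widths of $G_i'$ within its affine hull are at least $c_2/(2c_3)$. The inradius of a convex set is at least a dimensional constant times its minimal width. Hence
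\[
 y_i+2c_4(\Ball^d\cap W_i)\subseteq G_i'\qquad(i\in\mathcal I)
\]
for suitable points $y_i$.

\smallskip
\emph{Step 5. Two of these faces are close.} For $i\in\mathcal I$ choose a unit vector $\nu_i\in C_i$. The $(d-2)$-ball $y_i+\nu_i+c_4(\Ball^d\cap W_i)$ lies in $\bd(H+\Ball^d)$. For $0<\ell\le1$, its $\ell$-neighbourhood has volume at least $c_5\ell^2$. By Steiner's formula, the $\ell$-neighbourhood of $\bd(H+\Ball^d)$ has volume at most $c_6\ell$. Take $\ell=3c_6/(c_5N)$, with $N$ so large that $\ell\le1$. Then the neighbourhoods of two of the balls intersect. So there are $i\ne j$ in $\mathcal I$ and points $p\in G_i'$ and $q\in y_j+c_4(\Ball^d\cap W_j)$ with
\[
 |(p-q)+(\nu_i-\nu_j)|\le2\ell .
\]
It follows that $\sprod{p-q}{\nu_i-\nu_j}\le\ell^2$. Put $e=e_j/|e_j|$. The points $q\pm c_4e$ belong to $H$, so $\sprod{\nu_i}{q\pm c_4e-p}\le0$. We also have $\sprod{\nu_j}{p-q}\le0$. Adding these inequalities we get
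\[
 c_4|\sprod{\nu_i}{e}|\le\sprod{p-q}{\nu_i-\nu_j}\le\ell^2 .
\]
Thus $|\sprod{\nu_i}{e_j}|\le c_7/N^2$, and \eqref{direction} yields
\[
 \dist(\nu_i,\{u,-u\})\le6\tau+\frac{c_7}{\tau N}.
\]
This is less than $\eps$ once $N$ exceeds a bound independent of $H$. Since $p\in S_i\cap F_H(\nu_i)$, the section $S_i$ then satisfies (b). We fix an $N$ that works for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normals}]
Let $Z_X=\{(\xi,u)\in Z:\xi\in X\}$. Fix $(\xi_0,u_0)\in Z$. The zero set $U_{\xi_0}$ of $g(\xi_0,\cdot)$ is nowhere dense in $\Sph^{d-1}$. So is the zero set of the analytic function $g(\cdot,u_0)$, because $g(u_0,u_0)>0$. By Lemma~\ref{analytic} we can therefore choose inductively a sequence of points $(\xi_k,u_k)\in Z^*\cap Z_X$ that is dense in $Z_X$ and satisfies \eqref{separate}. Let $K_j$ be the body given by Lemma~\ref{fan} for the first $j$ points and $\eps=1/j$.

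Let $H_j$ and $H$ be as in the statement. Lemma~\ref{limits} gives $\MC(X)$. It also lets us pass to the limit in (a) and (b). Thus, for each $k$, some maximal section of $H$ with normal $\xi_k$ either lies in $\bd H$ or meets $F_H(u_k)\cup F_H(-u_k)$. In the first case it is a facet of $H$ of $(d-1)$-volume at least $\min m_K>0$. There are only finitely many such facets, so the first case concerns only a nowhere dense subset of $Z_X$. Hence the conclusion of $\NC(X)$ holds on a dense subset of $Z_X$. By Lemma~\ref{limits} it holds on all of $Z_X$.
\end{proof}

\section{Determination results for analytic bodies}

Throughout this section $K$, $H$ and $X$ are as in Theorem~\ref{rigid}, and $\MC(X)$ and $\NC(X)$ hold. The sets $Z$ and $Z^*$ are restricted to $\xi\in X$.

\begin{lemma}\label{unique}
For every $\xi\in X$ the body $H$ has exactly one maximal section with normal $\xi$. Moreover, $t_K$ is not linear on any non-empty open set.
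\end{lemma}

\begin{proof}
Suppose that $H$ has two maximal sections with normal $\xi\in X$. The part of $H$ between them is a cylinder, with generators parallel to $w$, say. For $\zeta$ near $\xi$, the sections with normal $\zeta$ near the middle of the cylinder have equal volumes. By the concavity of \eqref{brunn} they are maximal. Hence $m_K(\zeta)\sprod{\zeta}{w}=m_H(\zeta)\sprod{\zeta}{w}$ is a non-zero constant near $\xi$. By analyticity $m_K(\zeta)\sprod{\zeta}{w}$ equals this constant on the whole sphere, which is false for $\zeta\in w^\perp$.

If $t_K=\sprod{a}{\cdot}$ on an open set, then this holds everywhere by analyticity. Every hyperplane through $a$ then meets $K$ in a maximal section. In particular it meets $\interior K$, so $a\in\interior K$. By the theorem of Makai, Martini and \'Odor, $K$ is symmetric about $a$, and so are its maximal sections. This contradicts the assumption on $K$.
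\end{proof}

Thus $H_\xi$ and $t_H(\xi)$ are defined and continuous on $X$. By $\NC(X)$, the set $Z$ is the union of the two relatively closed sets
\[
 Z_\sigma=\{(\xi,u)\in Z:H_\xi\cap F_H(\sigma u)\ne\emptyset\},\qquad\sigma=\pm1 .
\]

\begin{lemma}\label{patch}
Let $(\xi_0,u_0)\in Z^*$ be an interior point of $Z_\sigma$ relative to $Z$. Then there are $\mu\in\mathbb R$ with $\sigma\mu\ge0$ and $a\in\E^d$ such that
\begin{equation}\label{local}
 F_H(\sigma u)=\{\mu z_K(u)+a\},\qquad t_H(\xi)=\mu t_K(\xi)+\sprod{a}{\xi}
\end{equation}
for all $u$ near $u_0$ and all $\xi$ near $\xi_0$.
\end{lemma}

\begin{proof}
Replacing $H$ by $-H$ if necessary, we assume $\sigma=1$. Using homogeneity, we let $\xi$ and $u$ vary in $\E^d$ and consider the hypersurface $\Sigma=\{g=0\}$ near $(\xi_0,u_0)$. Write $\xi=\eta+su$ with $\eta\in u_0^\perp$. By the definition of $Z^*$ we have $\partial g/\partial s\ne0$, so $(u,\eta)$ are local coordinates on $\Sigma$. For almost every $u$ we have $F_H(u)=\{\nabla h_H(u)\}$. Hence
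\begin{equation}\label{ae}
 \sprod{\nabla h_H(u)}{\xi}=t_H(\xi)\qquad\text{almost everywhere on }\Sigma.
\end{equation}

Let $A=\nabla^2h_K$, and let $B=\nabla^2h_H$ be taken in the sense of distributions. Then $B$ is a measure with values in the positive semidefinite matrices. Homogeneity gives $Au=Bu=0$, and $A$ is positive definite on $u^\perp$. Since $\nabla_ug=A\xi$, the vector fields
\[
 Y_{ij}=(A\xi)_j\frac{\partial}{\partial u_i}-(A\xi)_i\frac{\partial}{\partial u_j}
\]
are tangent to $\Sigma$. They annihilate every function of $\xi$ alone. We apply them to \eqref{ae} in the sense of distributions on $\Sigma$; the chain rule is justified by mollifying $h_H$ and $t_H$. Since $A\xi=A\eta$ and $B\xi=B\eta$, we obtain
\begin{equation}\label{wedge}
 (A\eta)_j(B\eta)_i-(A\eta)_i(B\eta)_j=0 .
\end{equation}
The left-hand side is a polynomial in $\eta$ whose coefficients are measures in $u$. It vanishes on an open set of pairs $(u,\eta)$, so its coefficients vanish near $u_0$. Thus \eqref{wedge} holds for all $\eta\in u_0^\perp$, and hence for all $\eta\in\E^d$.

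Let $B_0$ be the density of $B$ with respect to its trace measure. For almost every $u$ with respect to that measure, \eqref{wedge} says that every non-zero vector of $u^\perp$ is an eigenvector of the map $A^{-1}B_0$ of $u^\perp$. So this map is scalar. Therefore $B=\mu A$ near $u_0$, where $\mu$ is a non-negative measure.

We now use the classical argument for umbilical hypersurfaces. Symmetry of the third derivatives of $h_H$ and $h_K$ gives $A_{ij}\,\partial_k\mu=A_{ik}\,\partial_j\mu$. We multiply by the $(i,j)$ entry of the pseudo-inverse of $A$ and sum over $i$ and $j$. The result is $(d-1)\nabla\mu=\Pi\nabla\mu$, where $\Pi$ is the orthogonal projection onto $u^\perp$. Since $d\ge3$, this forces $\nabla\mu=0$. So $\mu$ is a constant, and $h_H=\mu h_K+\sprod{a}{\cdot}$ near $u_0$ for some $a$. This is the first equality in \eqref{local}. The second follows from it, because $(\xi,u)\mapsto\xi$ is open on $Z$.
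\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $Z'$ be the set of points of $Z^*$ that are interior to $Z_1$ or to $Z_{-1}$. It is open and dense in $Z$. We call $\xi\in X$ \emph{good} if $Z'$ contains a dense subset of $\{\xi\}\times U_\xi$. Good directions are dense in $X$, by the usual Kuratowski--Ulam argument. Indeed, let $\pi(\xi,u)=\xi$, and let $O$ run through a countable base of $Z$. Since $\pi$ is open and continuous, each set $\pi(O)\setminus\pi(O\cap Z')$ is nowhere dense. Every $\xi\in X$ outside these sets is good.

Let $\xi$ be good. By Lemma~\ref{patch} we have $t_H=\mu t_K+\sprod{a}{\cdot}$ near $\xi$. By Lemma~\ref{unique} this identity determines the pair $(\mu,a)$. Hence the same pair serves in Lemma~\ref{patch} for all $u$ with $(\xi,u)\in Z'$.

Suppose that $\mu=0$. Passing to the closure, we see that for every $u\in U_\xi$ one of $u$ and $-u$ is an outer normal of $H$ at $a$. The outer unit normals at $a$ form a closed subset of an open hemisphere, and $U_\xi$ is connected. So there is a vector $v$ with $\sprod{u}{v}<0$ for all $u\in U_\xi$. Then $K_\xi+sv\subseteq\interior K$ for small $s>0$, which contradicts the maximality of $K_\xi$.

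Thus $\mu\ne0$, and the sign $\sigma$ in Lemma~\ref{patch} is always the sign of $\mu$. Passing to the closure, we get
\[
 \mu z_K(u)+a\in H_\xi\cap F_H(\sigma u)\qquad\text{for all }u\in U_\xi .
\]
So $\mu K_\xi+a\subseteq H_\xi$, and every supporting halfspace of $\mu K_\xi+a$ in its affine hull contains $H_\xi$. Hence the two sets are equal, and $\MC(X)$ gives $|\mu|=1$. We have shown that, for good $\xi$,
\begin{equation}\label{good}
 \mu=\pm1,\qquad H_\xi=\mu K_\xi+a,\qquad\{\xi\}\times U_\xi\subseteq Z_\mu .
\end{equation}

For $\sigma=\pm1$, let $X_\sigma$ be the set of all $\xi\in X$ such that $H_\xi$ is a translate of $\sigma K_\xi$ and $\{\xi\}\times U_\xi\subseteq Z_\sigma$. Both sets are closed in $X$, because $K_\xi$, $H_\xi$ and $U_\xi$ depend continuously on $\xi$. By \eqref{good} their union is dense, so they cover $X$. They are disjoint, because no $K_\xi$ is centrally symmetric. Since $X$ is connected, $X=X_\sigma$ for one value of $\sigma$.

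It follows that $Z_\sigma=Z$ and $Z'=Z^*$. By Lemma~\ref{analytic}, every $\xi\in X$ is therefore good. The pair $(\mu,a)$ is now defined and locally constant on all of $X$, so it is constant. Then \eqref{good} gives $\SC(X)$.
\end{proof}

\section{Genericity results}

\begin{lemma}\label{dense}
The sectionally non-symmetric convex bodies form an open and dense set.
\end{lemma}

\begin{proof}
The complement is closed by Lemma~\ref{limits}. To prove density, let $K$ be strictly convex. We choose polytopes $P_n\to K$ whose facet normals $u_1,u_2,\dots$ satisfy two conditions: no two of them are parallel, and the planes spanned by any three disjoint pairs of them have only $o$ in common. Since $d\ge3$, this can be achieved by a small perturbation of the normals.

Let $S$ be a centrally symmetric maximal section of $P_n$, with normal $\xi$. Each facet of $S$ has as an outer normal the projection of some $u_i$ onto $\xi^\perp$, and different facets give different indices. If $i$ and $j$ belong to opposite facets of $S$, then $\xi\in\lin\{u_i,u_j\}$. So $S$ has at most two pairs of facets and must be a parallelogram. If this occurred for infinitely many $n$, then by Lemma~\ref{limits} some section of $K$ would be a parallelogram, contrary to strict convexity.
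\end{proof}

The category argument below follows \cite[Section~6]{AB}; see also \cite{GSW} and \cite{BSV}. The difference is that we do not need the bodies of our dense class to be determined. We only need to control limits of competitors of nearby bodies.

\begin{proof}[Proof of Theorem~\ref{main} (Part~II)]
For a closed spherical cap $Y$ and convex bodies $K,H$, put
\[
 \Delta_Y(K,H)=\min_\varphi\ \max_{\xi,S,T}\ \delta\bigl(S,\varphi(T)\bigr).
\]
Here $\varphi$ ranges over all translations and reflections, $\xi$ ranges over $Y$, and $S$ and $T$ range over the maximal sections with normal $\xi$ of $K$ and $H$, respectively. For fixed $\varphi$, Lemma~\ref{limits} and Blaschke's selection theorem show that the maximum is attained and is upper semicontinuous in $(K,H)$. The maximum is also continuous in $\varphi$ and tends to infinity with $|\varphi(o)|$. So the minimum is attained, and $\Delta_Y$ is upper semicontinuous.

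Fix a countable dense subset of $\Sph^{d-1}$. Consider the countably many pairs $(Y,O)$, where $O$ is an open cap with centre in this subset and rational radius less than $1$, and $Y$ is the concentric closed cap of half that radius. For a positive integer $n$, let $\mathcal F(Y,O,n)$ be the set of all convex bodies $K$ for which there is a convex body $H$ with
\begin{equation}\label{bad}
 \tfrac1n\Ball^d\subseteq H\subseteq n\Ball^d,\qquad m_K=m_H\text{ on }O,\qquad\Delta_Y(K,H)\ge\tfrac1n .
\end{equation}
This set is closed, by Blaschke's selection theorem, Lemma~\ref{limits} and the upper semicontinuity of $\Delta_Y$.

Suppose that it has non-empty interior. By Lemma~\ref{dense}, the interior contains an analytic, sectionally non-symmetric body $K$. Let $K_j\to K$ be the sequence given by Theorem~\ref{normals} for the set $O$ and $D=2n$. For large $j$ there are bodies $H_j$ such that $K_j$ and $H_j$ satisfy \eqref{bad}. A subsequence of $(H_j)$ converges to a convex body $H$, and $\Delta_Y(K,H)\ge1/n$. By Theorem~\ref{normals}, $K$ and $H$ satisfy $\MC(O)$ and $\NC(O)$. By Theorem~\ref{rigid} they satisfy $\SC(O)$, so $\Delta_Y(K,H)=0$. This contradiction shows that $\mathcal F(Y,O,n)$ is nowhere dense.

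Hence most convex bodies $K$ are sectionally non-symmetric and belong to none of the sets $\mathcal F(Y,O,n)$. Let $K$ be such a body, let $X$ be open and connected, and let $K$ and $H$ satisfy $\MC(X)$. We may assume $o\in\interior H$. Then $\Delta_Y(K,H)=0$ whenever $O\subseteq X$. So $K_\xi$ and $H_\xi$ are defined for all $\xi\in X$, and each point of $X$ has a neighbourhood on which $K_\xi=\varphi(H_\xi)$ for a single translation or reflection $\varphi$. Since $K_\xi$ is not centrally symmetric, this equality for one $\xi$ determines $\varphi$. Thus $\varphi$ is locally constant on $X$, and hence constant. This is $\SC(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (Parts~I and III)]
Part~I is the case $X=\Sph^{d-1}$ of Part~III. Let $K$ be as in the preceding proof, let $X$ contain two antipodal points, and assume $\MC(X)$. By Part~II we may assume that $K_\xi=H_\xi$ for all $\xi\in X$. Let $x\in\E^d$. The function $\xi\mapsto\sprod{x}{\xi}-t_K(\xi)$ is continuous on the connected set $X$ and takes opposite values at antipodal points. So it vanishes at some $\xi\in X$, and then $x\in\aff K_\xi=\aff H_\xi$. The bodies $K$ and $H$ meet this hyperplane in the same set. Hence $x\in K$ if and only if $x\in H$.
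\end{proof}

\begin{remark}\label{sharp}
Part~III needs some assumption on the extent of $X$. Let $K$ be strictly convex, as most convex bodies are, and let $X$ be a small cap centred at $\xi$. By Lemma~\ref{limits}, the maximal sections with normals in $X$ avoid a neighbourhood of $F_K(\xi)$. Cutting off a small part of $K$ inside this neighbourhood decreases the volume and leaves $m_K$ unchanged on $X$.
\end{remark}

\end{document}
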